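\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{inner}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinner{#1}\inner}{\endinner}
\theoremstyle{definition}
\newtheorem{Bem}[Theorem]{Remark}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\Cat}{\mathcal{C}}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title[Conformal-biharmonic hypersurfaces]{On conformal-biharmonic hypersurfaces with non-constant principal curvatures}
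\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Branding, Nistor and Oniciuc classified the conformal-biharmonic hypersurfaces of space forms with one or two constant principal curvatures. We remove the constancy assumption, in every dimension and for every ambient curvature. Up to similarity, exactly one new hypersurface appears: the one obtained by rotating a catenary in $\R^5$. It is complete and embedded, and its mean curvature is not constant. Hence the conformal version of Chen's conjecture fails in $\R^{m+1}$ for all $m\geq4$, whereas it holds for surfaces in $\R^3$.

Without any bound on the number of principal curvatures, we then show that the cylinders over this example are the only conformal-biharmonic hypersurfaces of Euclidean spaces with constant scalar curvature and non-constant mean curvature.

Finally, we prove that every non-constant conformal-biharmonic map from $\s^m$, $m\geq5$, is unstable.
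\end{abstract}

\maketitle

\section{Introduction}

Let $\phi\colon(M^m,g)\to N^n$ be a smooth map between Riemannian manifolds and let $\tau(\phi)=\tr\bar\nabla d\phi$ be its tension field. The map is \emph{harmonic} if $\tau(\phi)=0$, and \emph{biharmonic} if it is a critical point of the \emph{bienergy}
\[
E_2(\phi)=\frac12\int_M|\tau(\phi)|^2\ v_g .
\]
For isometric immersions, biharmonicity is very restrictive. Chen conjectured that biharmonic submanifolds of Euclidean spaces are minimal. This was proved for hypersurfaces with at most two distinct principal curvatures by Dimitri\'c \cite{Dim}, in $\R^4$ by Hasanis and Vlachos \cite{HV}, and for proper immersions by Akutagawa and Maeta \cite{AM}. The case of all hypersurfaces was recently settled by Abraham and by Fu, Hong and Yang (see \cite{FHY}). In spheres, biharmonic hypersurfaces with at most two distinct principal curvatures have constant mean curvature \cite{BMO}.

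The bienergy is not conformally invariant. B\'erard \cite{Ber} introduced the functional
\[
E_2^c(\phi)=\frac12\int_M\Big(|\tau(\phi)|^2+\frac23\Scal|d\phi|^2-2\tr\langle d\phi(\Ric(\cdot)),d\phi(\cdot)\rangle\Big)\ v_g ,
\]
which is invariant under conformal changes of $g$ when $m=4$. Following \cite{BNO}, we call it the \emph{conformal-bienergy} in every dimension, and we call its critical points \emph{conformal-biharmonic}, or \emph{c-biharmonic}, maps. A hypersurface is c-biharmonic if its isometric immersion is.

The study of such hypersurfaces in a space form $N^{m+1}(c)$ was begun by Branding, Nistor and Oniciuc \cite{BNO}. They determined those with one or two \emph{constant} principal curvatures. The list consists of the totally geodesic hypersurfaces, four small hyperspheres, certain generalized Clifford tori, and certain equidistant hypersurfaces and products in hyperbolic spaces. Together with Montaldo and Ratto \cite{BMNOR}, they then treated all isoparametric hypersurfaces of spheres. They also treated hypersurfaces with constant scalar curvature when $m=2,3$, and when $m=4$ and there are at most three distinct principal curvatures. All the examples in these works are isoparametric. To our knowledge, no c-biharmonic hypersurface of a space form with non-constant mean curvature was known.

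We now describe our results. For $a>0$, consider the \emph{catenary hypersurface}
\[
\Cat_a=\big\{(\bar x,x_5)\in\R^4\times\R\ \big|\ |\bar x|=a\cosh(x_5/a)\big\}.
\]
Our main theorem extends the classification of \cite{BNO} to variable principal curvatures. Nothing is assumed about the mean curvature, the scalar curvature or completeness.

\begin{customthm}{\ref{thm:two}}
Let $M^m$, $m\geq2$, be a c-biharmonic hypersurface of $N^{m+1}(c)$ with at most two distinct principal curvatures at each point of some non-empty open set. Then one of the following holds:
\begin{itemize}
\item[i)] the principal curvatures of $M$ are constant, so that $M$ belongs to the list of \cite{BNO};
\item[ii)] $m=4$, $c=0$ and, up to a rigid motion, $M$ is an open part of some $\Cat_a$.
\end{itemize}
Conversely, every $\Cat_a$ is c-biharmonic.
\end{customthm}

In particular, all c-biharmonic surfaces in three-dimensional space forms are determined (Corollary \ref{cor:surfaces}). Moreover, for every $m\geq4$ the cylinder $\Cat_a\times\R^{m-4}$ is a complete, properly embedded, non-minimal c-biharmonic hypersurface of $\R^{m+1}$. Thus the results of \cite{Dim,AM,FHY} have no c-biharmonic counterpart. The hypersurface $\Cat_a$ itself is classical: it is the scalar-flat rotation hypersurface of $\R^5$ (see \cite{Leite}), and it also arises in the study of biconservative hypersurfaces \cite{FHYZ}. What is new is that it is c-biharmonic.

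The next result characterizes these cylinders in all dimensions, whatever the number of principal curvatures.

\begin{customthm}{\ref{thm:scal}}
Let $M^m$, $m\geq 2$, be a c-biharmonic hypersurface of $\R^{m+1}$ with constant scalar curvature. Then either $M$ has constant mean curvature, or $m\geq4$ and, up to a rigid motion, $M$ is an open part of some $\Cat_a\times\R^{m-4}$.
\end{customthm}

Concerning stability, it was shown in \cite[Theorem 5.1]{BNO} that a non-constant \emph{harmonic} map from $\s^m$, $m\geq5$, is unstable for $E_2^c$. Harmonicity turns out to be unnecessary.

\begin{customthm}{\ref{thm:xin}}
If $m\geq5$, then every non-constant c-biharmonic map from $\s^m$ to a Riemannian manifold is unstable.
\end{customthm}

Our results suggest that the cylinders $\Cat_a\times\R^{m-4}$ are the only c-biharmonic hypersurfaces of space forms with non-constant mean curvature. We do not prove this in general. In particular, the conformal version of Chen's conjecture for hypersurfaces remains undecided in one dimension, namely $m=3$.

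Throughout, manifolds are smooth and connected. We use the sign conventions of \cite{BNO}, so that $\Delta=-\operatorname{div}\nabla$ on functions.

\section{Preliminaries on c-biharmonic hypersurfaces}

Let $\phi\colon M^m\to N^{m+1}(c)$ be a hypersurface with shape operator $A$, and put $h=\tr A$. The Gauss equation gives $\Scal=cm(m-1)+h^2-|A|^2$. Inserting this in the Euler--Lagrange equation computed in \cite[Section 3]{BNO}, we see that $M$ is c-biharmonic if and only if
\begin{gather}
6A(\nabla h)+h\nabla h+\nabla|A|^2=0,\label{T}\\
\Delta h=G,\qquad\text{where}\quad G=\frac h3\left(5|A|^2-2h^2-cK_m\right)-2\tr A^3\label{N}
\end{gather}
and $K_m=2m^2-11m+6$.

\begin{Bem}\label{rem:cyl}
For $c=0$ these equations do not involve $m$. Hence $M\times\R^k$ is c-biharmonic in $\R^{m+k+1}$ if and only if $M$ is c-biharmonic in $\R^{m+1}$.
\end{Bem}

\begin{Bem}\label{rem:analytic}
If $M$ is written locally as a graph, \eqref{N} becomes an elliptic equation of order four with analytic coefficients. Its smooth solutions are analytic \cite{Morrey}. Therefore, if the principal curvatures are constant on a non-empty open set, they are constant everywhere. Likewise, if a non-empty open subset of $M$ lies in $\Cat_a\times\R^{m-4}$, which is the zero set of an analytic function, then so does $M$.
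\end{Bem}

We shall use two elementary facts. First, by the Codazzi equation, a principal curvature of constant multiplicity at least two is constant along its eigendistribution. Second, the logarithmic derivative of a non-zero rational function of one variable has integer residues.

\section{c-biharmonic hypersurfaces with at most two distinct principal curvatures}

\subsection{The catenary hypersurface}

\begin{Prop}\label{prop:cat}
The hypersurface $\Cat_a$ is c-biharmonic in $\R^5$. It is scalar-flat and its mean curvature is not constant.
\end{Prop}

\begin{proof}
By homothety, let $a=1$. In the parametrization $(t,\theta)\mapsto(\cosh t\ \theta,\,t)$, $\theta\in\s^3$, the induced metric is $\cosh^2t\,(dt^2+g_{\s^3})$. The principal curvatures are $\lambda=\cosh^{-2}t$ along $\s^3$ and $-\lambda$ along $\partial_t$. Thus
\[
h=2\lambda,\qquad |A|^2=4\lambda^2,\qquad \tr A^3=2\lambda^3,\qquad \Scal=0 .
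\]
The left-hand side of \eqref{T} is $(-12+4+8)\lambda\nabla\lambda=0$. Finally, $G=4\lambda^3$ and
\[
\Delta h=-\cosh^{-4}t\ \partial_t\big(\cosh^2t\ \partial_th\big)=4\cosh^{-4}t\ \partial_t\tanh t=4\lambda^3 .\qedhere
\]
\end{proof}

\begin{Bem}
Conformal invariance gives an independent check. With $\bar x=e^t\theta$, the hypersurface $\Cat_1$ is the image of the conformal immersion
\[
\R^4\setminus\{\bar 0\}\to\R^5,\qquad \bar x\mapsto\Big(\frac12\Big(\bar x+\frac{\bar x}{|\bar x|^2}\Big),\ \log|\bar x|\Big),
\]
whose components are biharmonic functions for the flat metric.
\end{Bem}

\begin{Bem}
In its arXiv version, \cite[Theorem 5.1]{BMNOR} is stated for an arbitrary space form. Its case (iii) asserts that a c-biharmonic hypersurface with $m=4$, constant scalar curvature and at most three distinct principal curvatures is isoparametric. Proposition \ref{prop:cat} shows that the flat ambient space must be excluded there. The example does not affect the applications to spheres made in that paper.
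\end{Bem}

\subsection{Reduction to one variable}

\begin{Lem}\label{lem:red}
Let $M^m$, $m\geq2$, be c-biharmonic with exactly two distinct principal curvatures at each point of a non-empty open set. Then, on a smaller open set, either both are constant, or one of them has multiplicity $m-1$ and both are constant along its eigendistribution.
\end{Lem}

\begin{proof}
Suppose first that $m\geq3$. Let $\lambda$ be a principal curvature of multiplicity $p\geq2$, let $\mu$ be the other one, and let $X$ be a vector field with $AX=\lambda X$. Then $X\lambda=0$, and \eqref{T} gives $(6\lambda+h+2\mu)X\mu=0$. On the open set where $X\mu\neq0$ the first factor vanishes, and its derivative along $X$ gives $(m-p+2)X\mu=0$. Hence $X\mu\equiv0$. If $m-p\geq2$, the same argument applies to $\mu$, and both curvatures are constant.

Now let $m=2$. Let $e_1,e_2$ be an orthonormal principal frame with curvatures $k_1,k_2$, and put
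\[
d=k_1-k_2,\qquad \sigma=5h/d,\qquad h_j=e_jh .
\]
As $|A|^2=(h^2+d^2)/2$, equation \eqref{T} reads
\begin{equation}\label{ed}
e_1d=-(\sigma+3)h_1,\qquad e_2d=-(\sigma-3)h_2 .
\end{equation}
If $h_1$ or $h_2$ vanishes on an open set, we are done. We therefore assume $h_1h_2\neq0$ and seek a contradiction.

By \eqref{ed}, the Jacobian of $(h,d)$ is $6h_1h_2$. So $(\sigma,d)$ are local coordinates, and $e_j=h_jD_j$ with
\[
D_1=\frac{\sigma^2+3\sigma+5}{d}\,\partial_\sigma-(\sigma+3)\partial_d,\qquad
D_2=\frac{\sigma^2-3\sigma+5}{d}\,\partial_\sigma-(\sigma-3)\partial_d .
\]
One has $[D_1,D_2]=(\sigma/d)(D_1-D_2)$. The Codazzi equation and \eqref{ed} give
\[
\nabla_{e_2}e_1=\alpha h_1e_2,\qquad\nabla_{e_1}e_2=\beta h_2e_1,\qquad
\alpha=\frac{\sigma+4}{2d},\qquad\beta=\frac{\sigma-4}{2d}.
\]
By \eqref{T}, $A(\nabla h)$ is a gradient. The Codazzi equation then shows that $\Hess h$ commutes with $A$, that is, $\Hess h(e_1,e_2)=0$. For $U=h_1^2$ and $V=h_2^2$ this means
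\begin{equation}\label{UV}
D_2U=2\alpha U,\qquad D_1V=2\beta V .
\end{equation}

We claim that $U$ is a rational function of $(\sigma,d)$. Write $\equiv$ for equality modulo such functions, and set $P=e_1h_1=\frac12D_1U$ and $Q=e_2h_2=\frac12D_2V$. Both $G$ and the Gaussian curvature are polynomials in $(\sigma,d)$. Hence \eqref{N} and the Gauss equation give
\[
P+Q+\alpha U+\beta V\equiv0,\qquad
\alpha P+\beta Q+(D_1\alpha+\alpha^2)U+(D_2\beta+\beta^2)V\equiv0 .
\]
Put $a(\sigma)=2\sigma^2+14\sigma+33$ and $b(\sigma)=2\sigma^2-10\sigma+17$. Then $D_1\alpha=b(-\sigma)/(2d^2)$, $D_2\beta=b(\sigma)/(2d^2)$, and
\begin{equation}\label{PQ}
P\equiv-\frac{a(\sigma)U+b(\sigma)V}{8d},\qquad Q\equiv\frac{b(-\sigma)U+a(-\sigma)V}{8d}.
\end{equation}
Applying the formula for $[D_1,D_2]$ to $U$ and using \eqref{UV}, we get
\[
D_2P=\frac{3\sigma^2+14\sigma+17}{2d^2}\,U+\frac4d\,P .
\]
We substitute \eqref{PQ} and use $D_2U=2\alpha U$, $D_2V=2Q$. The result is $a_1(\sigma)U+b_1(\sigma)V\equiv0$, where
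\begin{align*}
a_1&=4\big[(2\sigma-3)a+(\sigma^2-3\sigma+5)a'+4(3\sigma^2+14\sigma+17)\big]+b(\sigma)b(-\sigma)\\
&=4\sigma^4+32\sigma^3+112\sigma^2+232\sigma+445,\\
b_1&=4\big[(\sigma-7)b+(\sigma^2-3\sigma+5)b'\big]+b(\sigma)a(-\sigma)\\
&=4\sigma^4-24\sigma^3+56\sigma^2-20\sigma-115 .
\end{align*}
Interchanging $e_1$ and $e_2$ gives $b_1(-\sigma)U+a_1(-\sigma)V\equiv0$. The determinant of these two relations is a polynomial in $\sigma$ whose value at $0$ is $445^2-115^2\neq0$. This proves the claim.

Let $d^kF(\sigma)$, with $k\in\mathbb{Z}$ and $F\neq0$ rational, be the first term of the Laurent expansion of $U$ in $d$. By \eqref{UV},
\[
\frac{F'}{F}=\frac{(k+1)\sigma+4-3k}{\sigma^2-3\sigma+5}.
\]
The residue at $\sigma=(3+i\sqrt{11})/2$ is $\frac{k+1}{2}+\frac{11-3k}{2i\sqrt{11}}$. It is not real, which is the desired contradiction.
\end{proof}

\subsection{The classification}

\begin{Prop}\label{prop:ode}
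Let $M^m$ be c-biharmonic with principal curvatures $\lambda$ of multiplicity $p=m-1\geq1$ and $\mu\neq\lambda$ of multiplicity one. Assume that both are constant along the eigendistribution of $\lambda$, and that they are not both constant. Then $p=3$, $c=0$, and $\mu=-\lambda\neq0$ on a non-empty open set.
\end{Prop}

\begin{proof}
Let $e$ be a unit vector field with $Ae=\mu e$, and let a prime denote the derivative along $e$. The Codazzi equation gives $\nabla_ee=0$ and $\nabla_Xe=wX$ for $X\perp e$, for some function $w$. Together with the Gauss equation, it also gives
\begin{equation}\label{GC}
\lambda'=w(\mu-\lambda),\qquad w'=-w^2-c-\lambda\mu .
\end{equation}
Equations \eqref{T} and \eqref{N} become
\begin{equation}\label{TN}
(9\mu+p\lambda)\mu'+p\big(7\mu+(p+2)\lambda\big)\lambda'=0,\qquad h''+pwh'+G=0 .
\end{equation}
If $\lambda$ were constant, the first equation would make $\mu$ constant too. So the open set where $\lambda\lambda'\neq0$ is not empty. We work along an arbitrary integral curve of $e$ in this set; there $w\neq0$. Let $r>0$ solve $r'=wr$. By \eqref{GC},
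\[
\varepsilon=r^2(w^2+c+\lambda^2)
\]
is constant.

Put $t=\mu/\lambda\neq1$ and $q(t)=9t^2+8pt+p(p+2)$. The first equation in \eqref{TN} is
\[
(9t+p)\lambda t'+q(t)\lambda'=0 .
\]
Since $q(-p/9)=2p(p+9)/9\neq0$, we have $9t+p\neq0$. Therefore
\[
\lambda'=(t-1)w\lambda,\qquad t'=-\frac{(t-1)q}{9t+p}\,w,\qquad h'=w\lambda\,b(t),\quad\text{where}\quad b(t)=\frac{2p(t-1)^2}{9t+p}.
\]
We differentiate once more and eliminate $w^2=\varepsilon r^{-2}-c-\lambda^2$. The second equation in \eqref{TN} becomes
\begin{equation}\label{three}
\varepsilon B(t)\,r^{-2}-c\,C(t)+D(t)\,\lambda^2=0,
\end{equation}
where
\begin{gather*}
B=(p+t-2)b-\frac{(t-1)q}{9t+p}\,\frac{db}{dt},\qquad C=B+b+\frac{K_m}{3}(p+t),\\
D=\frac{p+t}{3}\big(5(p+t^2)-2(p+t)^2\big)-2(p+t^3)-B-tb .
\end{gather*}
The rational functions $B$, $C$, $D$ have a triple pole at $t=-p/9$, so none of them vanishes identically. At a root of $q$ we have
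\begin{equation}\label{root}
b=(p+t)(t-1),\qquad B=(p+t-2)b .
\end{equation}
The roots of $q$ are $(-4p\pm\delta)/9$, where $\delta^2=7p^2-18p\neq0$.

\medskip\noindent
\textbf{Case A:} $t$ is not constant. We take $t$ as parameter on a subinterval. Then
\begin{equation}\label{logs}
\frac{d}{dt}\log\lambda^2=-\frac{2(9t+p)}{q},\qquad
\frac{d}{dt}\log(\lambda^2r^2)=-\frac{2t(9t+p)}{(t-1)q}.
\end{equation}

Suppose that $\varepsilon\neq0$. We claim that $\lambda^2r^2$ is a rational function of $t$. If $c=0$, this is clear from \eqref{three}. If $c\neq0$, we divide \eqref{three} by $cC$ and obtain a relation $Y_1+Y_2=1$, where $Y_1$, $Y_2$ have rational logarithmic derivatives $\rho_1$, $\rho_2$. Then $\rho_1Y_1+\rho_2Y_2=0$. If $\rho_1=\rho_2$, both vanish and $Y_1$, $Y_2$ are constant. Otherwise we solve the two linear equations. In either case $Y_1$ and $Y_2$ are rational, and the claim follows.

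Since $q(1)=(p+1)(p+9)$, the second function in \eqref{logs} has residue $-2/(p+1)$ at $t=1$. This forces $p=1$. But for $p=1$ its residues at the roots of $q$ are $-\frac12\pm\frac{1}{2i\sqrt{11}}$, a contradiction.

Thus $\varepsilon=0$, and $\lambda^2=cC/D$ is rational. The residues of the first function in \eqref{logs} are $-1\pm3p/\delta$, so $9p/(7p-18)$ is the square of an integer. This number is negative for $p\leq2$ and lies in $(1,4)$ for $p\geq4$. Hence $p=3$, and $\lambda^2$ is a non-zero multiple of $(t+1)^2(3t+5)^{-4}$. As $C$ is regular at $t=-5/3$, the function $D$ must vanish there. However, \eqref{root} gives $D(-5/3)=56/9$. So Case A does not occur.

\medskip\noindent
\textbf{Case B:} $t$ is constant. Then $q(t)=0$, which implies $p\geq3$ and $t\notin\{0,1,-p\}$. Since $\lambda$ is a multiple of $r^{t-1}$ and $r$ is not constant, the functions $r^{-2}$, $1$, $\lambda^2$ are linearly independent. Hence $\varepsilon B=cC=D=0$.

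Suppose that $\varepsilon=0$. Then $c=-w^2-\lambda^2<0$, so $C=0$. By \eqref{root}, this means
\[
3t^2+3(p-2)t+2p^2-10p=0 .
\]
The discriminant $-15p^2+84p+36$ must be non-negative, so $p\leq6$. Combining this equation with $q(t)=0$ gives $t=p(5p-32)/(18-p)$. Thus $\delta$ is rational, which leaves $(p,t)=(3,-17/5)$ and $(p,t)=(6,-1)$. In neither case is $t$ a root of $q$.

Hence $\varepsilon\neq0$ and $B=0$, that is, $t=2-p$. Now $q(2-p)=2(p-3)(p-6)$. For $(p,t)=(6,-4)$ we find $D=144\neq0$. For $(p,t)=(3,-1)$ we find $C=-8$, and so $c=0$.
\end{proof}

We can now prove the main result.

\begin{Theorem}\label{thm:two}
Let $M^m$, $m\geq2$, be a c-biharmonic hypersurface of $N^{m+1}(c)$ with at most two distinct principal curvatures at each point of some non-empty open set. Then one of the following holds:
\begin{itemize}
\item[i)] the principal curvatures of $M$ are constant, so that $M$ belongs to the list of \cite{BNO};
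\item[ii)] $m=4$, $c=0$ and, up to a rigid motion, $M$ is an open part of some $\Cat_a$.
\end{itemize}
Conversely, every $\Cat_a$ is c-biharmonic.
\end{Theorem}

\begin{proof}
Assume that i) fails. By Remark \ref{rem:analytic}, the principal curvatures are not all constant on any open set. In particular, no open set is umbilical. Lemma \ref{lem:red} and Proposition \ref{prop:ode} show that $m=4$, $c=0$, and that the principal curvatures are $\lambda,\lambda,\lambda,-\lambda$, with $\lambda\neq0$, on an open set.

By \cite[Theorem 4.2]{dCD}, a hypersurface of dimension $m\geq3$ with a principal curvature $\lambda\neq0$ of multiplicity $m-1$, whose remaining principal curvature is a function of $\lambda$ different from $\lambda$, is contained in a rotation hypersurface. As $\lambda\neq0$, the profile curve is locally a graph $r=r(x_5)$ over the axis. The condition $\mu=-\lambda$ reads $r\ddot r=1+\dot r^2$. Its solutions are $r=a\cosh((x_5-b)/a)$, and ii) follows from Remark \ref{rem:analytic}. The converse is Proposition \ref{prop:cat}.
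\end{proof}

For surfaces the hypothesis is automatic. We obtain the classification of \cite[Theorem 1.2]{BMNOR} without its assumption of constant scalar curvature.

\begin{Cor}\label{cor:surfaces}
Every c-biharmonic surface in $\R^3$ or $\mathbb{H}^3$ is totally geodesic. Every c-biharmonic surface in $\s^3$ is an open part of $\s^2$, of $\s^2(1/\sqrt3)$, or of $\s^1(1/\sqrt2)\times\s^1(1/\sqrt2)$.
\end{Cor}

\begin{proof}
The principal curvatures are constant, so the surface is umbilical ($d=0$) or flat ($d^2=h^2+4c$). Equation \eqref{N} reads $h(8c-h^2-2d^2)=0$. In the first case $h=0$ or $h^2=8c$. In the second case $h=0$ and $d^2=4c$.
\end{proof}

Proposition \ref{prop:cat} and Remark \ref{rem:cyl} yield the opposite conclusion in higher dimensions.

\begin{Cor}
For every $m\geq4$, the space $\R^{m+1}$ contains complete, properly embedded c-biharmonic hypersurfaces with non-constant mean curvature.
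\end{Cor}

\section{c-biharmonic hypersurfaces with constant scalar curvature in Euclidean spaces}

\subsection{The differential system}
Let $M^m\subset\R^{m+1}$ be c-biharmonic with constant scalar curvature $R$ and non-constant $h$. Then \eqref{T} is the biconservative equation $2A(\nabla h)=-h\nabla h$. The reduction below is standard for such hypersurfaces (see \cite{HV,FHY,BSV}).

We work on an open set where $h\neq0$, $\nabla h\neq0$ and the multiplicities of the principal curvatures are constant. Put $e=\nabla h/|\nabla h|$ and $\kappa=-h/2$, so that $Ae=\kappa e$. Since $\kappa'=e\kappa\neq0$, the principal curvature $\kappa$ is simple. For $X\perp e$, the Codazzi equation gives $0=X\kappa=\langle(\kappa-A)\nabla_ee,X\rangle$, whence $\nabla_ee=0$. The operator $WX=\nabla_Xe$ is symmetric on $e^\perp$, and there the Codazzi and Gauss equations give
\[
\nabla_eA=(\kappa-A)W,\qquad\nabla_eW=-W^2-\kappa A .
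\]
The first equation shows that $A$ and $W$ commute. Along an integral curve of $e$, choose a parallel frame which diagonalizes both at one point. By uniqueness for this system they remain diagonal, with entries satisfying
\begin{equation}\label{ode}
\lambda_j'=w_j(\kappa-\lambda_j),\qquad w_j'=-w_j^2-\kappa\lambda_j .
\end{equation}
A pair $(\lambda_j,w_j)$ which vanishes at one point vanishes identically. We discard such pairs and number the others $j=1,\dots,n$. With $\Lambda_k=\sum_j\lambda_j^k$, the definitions of $\kappa$ and $R$ and equation \eqref{N} give
\begin{gather}
\Lambda_1=-3\kappa,\qquad\Lambda_2=3\kappa^2-R,\label{con}\\
\kappa''+\kappa'\sum_jw_j+5\kappa^3+\Lambda_3-\frac53R\kappa=0 .\label{nor}
\end{gather}
Differentiating \eqref{con}, we also get
\begin{equation}\label{cub}
\sum_jw_j(\kappa^2-\lambda_j^2)=0 .
\end{equation}

Our aim is to show that $n=3$ and $R=0$. Let $\gamma$ be a unit speed plane curve with curvature $\kappa$, tangent $T$ and normal $T^\perp$. There are real affine functions $r_j$, with unit gradients $a_j=(\cos\theta_j,\sin\theta_j)$, such that
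\begin{equation}\label{lines}
w_j=\frac{\langle a_j,T\rangle}{r_j(\gamma)},\qquad\lambda_j=-\frac{\langle a_j,T^\perp\rangle}{r_j(\gamma)}.
\end{equation}
Indeed, the right-hand sides solve \eqref{ode}, and $r_j$ can be chosen to match the initial values. With $\kappa=-\Lambda_1/3$ the system \eqref{ode} is polynomial, so $\gamma$ is analytic. It is not a line, as $\kappa'\neq0$.

In \cite{FHY} the solution of the corresponding system is continued in real time. Here we shall instead pass to $\C^2$, extending $\langle\cdot,\cdot\rangle$ bilinearly. We distinguish three cases.

\begin{Lem}\label{lem:par}
If all the $a_j$ are parallel, then $n=3$ and $R=0$.
\end{Lem}

\begin{proof}
We may take $r_j=y-b_j$ and $T=(\cos\theta,\sin\theta)$. Then $\theta'=\kappa=\frac13\cos\theta\sum_j r_j^{-1}$ and $y'=\sin\theta$. Hence $\cos\theta=C\prod_j|r_j|^{-1/3}$ for a constant $C$. Since $\gamma$ is not a line, $C\neq0$ and $y$ is not constant. By \eqref{con} we have $\Lambda_1^2-3\Lambda_2=3R$, and therefore
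\[
C^6\Big[\Big(\sum_j r_j^{-1}\Big)^2-3\sum_j r_j^{-2}\Big]^3=27R^3\prod_j r_j^2 .
\]
This is an identity between rational functions of $y$. Letting $y\to\infty$, we obtain first $R=0$ and then $n^2=3n$.
\end{proof}

\begin{Lem}\label{lem:alg}
If the $a_j$ are not all parallel, then $\gamma$ does not lie on an algebraic curve.
\end{Lem}

\begin{proof}
Otherwise $\gamma$ lies on an irreducible curve $\Gamma\subset\C^2$. Then $T$, $\kappa$, $\lambda_j$, $w_j$ and their derivatives are algebraic functions on $\Gamma$. So \eqref{con} and \eqref{nor} hold on every branch of $\Gamma$, for either sign of $T$. Consider a branch at infinity, with asymptotic direction $E\in\C^2\setminus\{0\}$. All the expansions below are Puiseux expansions, and can be differentiated term by term.

\medskip\noindent
\textbf{Case A:} $\langle E,E\rangle=0$. After a reflection, the coordinates $z=x+iy$ and $\zeta=x-iy$ satisfy $z\to\infty$ and $\zeta=o(z)$. As $\Gamma$ contains a real arc, $\zeta$ is not constant. Hence $d\zeta/dz\sim Cz^{-\rho}$ with $C\neq0$ and $\rho>0$. From $z'\zeta'=1$ we get $(z')^{-2}=d\zeta/dz$. Then $z''=i\kappa z'$ and \eqref{lines} give
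\[
\kappa\sim-\frac{i\rho z'}{2z},\qquad\lambda_j\sim-\frac{iz'}{z}.
\]
So $\Lambda_1=-3\kappa$ forces $n=-3\rho/2$, which is absurd.

\medskip\noindent
\textbf{Case B:} $E=(\cos\theta,\sin\theta)$ with $\theta\in\C$. We use the coordinates $(x,y)$ of the basis $(E,E^\perp)$. The branch is a graph $y=y(x)=o(x)$, with $x\to\infty$, and $\kappa=o(1/x)$. Let $I$ be the set of indices $j$ with $\langle a_j,E\rangle=0$. For $j\notin I$, put $c_j=\tan(\theta_j-\theta)$. Then, for some constants $d_j$,
\begin{equation}\label{lamj}
\lambda_j=-\frac{c_j-\dot y}{(x+c_jy+d_j)\sqrt{1+\dot y^2}}=-\frac{c_j+o(1)}{x}.
\end{equation}

Suppose that $I$ is empty. Then \eqref{con} gives $R=0$ and $\sum c_j=\sum c_j^2=0$. If $\theta$ were not real, all the $c_j$ would lie in the same open half-plane, and their sum could not vanish. So the $c_j$ are real, and hence zero. Thus the $a_j$ are parallel, a contradiction.

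Hence $I$ is not empty. It follows that $E$ is real, and so are the $c_j$. For $j\in I$ we have $\lambda_j=-(y-b_j)^{-1}(1+\dot y^2)^{-1/2}$ with $b_j\in\R$. The first equation in \eqref{con} gives
\[
\sum_{j\in I}(y-b_j)^{-1}=O(1/x).
\]
This excludes both $y\to\infty$ and $y\to b_j$. So $y$ tends to a number $b$ such that the numbers $\mu_j=(b_j-b)^{-1}$, $j\in I$, have sum zero. Taking imaginary parts, we see that $b$ is real. Put $M_k=\sum_{j\in I}\mu_j^k$ and $\xi=y-b$. Since $\Gamma$ is not a line, $\xi\not\equiv0$. We have
\[
\kappa=O(\xi/x^2),\qquad\lambda_j=\frac{\mu_j}{1-\mu_j\xi}\big(1+O(\xi^2/x^2)\big)\quad(j\in I).
\]
The functions $\kappa$, $\kappa'$, $\kappa''$ and all the $w_j$ tend to zero. Passing to the limit in \eqref{con} and \eqref{nor} gives $R=-M_2$ and $M_3=0$. The first equation in \eqref{con} now reads
\begin{equation}\label{trace}
M_2\,\xi\,(1+o(1))+\sum_{j\notin I}\lambda_j=0 .
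\end{equation}
Thus $\xi=(\xi_1+o(1))/x$, where $\xi_1=\sum_{j\notin I}c_j/M_2$ is real. The terms of order $x^{-2}$ in the second equation of \eqref{con} give
\[
3M_4\,\xi_1^2+\sum_{j\notin I}c_j^2=0 .
\]
So all the $c_j$ vanish. By \eqref{lamj}, $\lambda_j=O(\xi/x^2)$ for $j\notin I$, and this contradicts \eqref{trace}.
\end{proof}

\begin{Lem}\label{lem:trans}
If the $a_j$ are not all parallel and $\gamma$ does not lie on an algebraic curve, then $n=3$ and $R=0$.
\end{Lem}

\begin{proof}
Let $Z$ be the Zariski closure of the curve $(\gamma,T)$ in $\C^2\times\{T\in\C^2\mid\langle T,T\rangle=1\}$. Formula \eqref{lines} defines $\lambda_j$ and $w_j$ on the part of $Z$ where all $r_j\neq0$. Every polynomial relation satisfied by the original $\lambda_j$, $w_j$ holds there. The projection of $Z$ to $\C^2$ is constructible and Zariski dense, so it contains the complement of an algebraic curve. Hence, for all but finitely many real directions $E=(\cos\theta,\sin\theta)$, we have $\langle a_j,E\rangle\neq0$ for all $j$, and there are points $(kE,T_k)\in Z$ for all large integers $k$.

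\medskip\noindent
\emph{Step 1: the direction $E$ can be chosen so that $T_k$ is bounded.} If $T_k$ is unbounded, then a subsequence of $T_k/|T_k|$ tends to a multiple of $(1,\pm i)$. After rescaling, $(w_j,\lambda_j)$ tends to $(1,\pm i)\big(1\pm i\tan(\theta_j-\theta)\big)$. Relation \eqref{cub}, with $\kappa=-\Lambda_1/3$, is homogeneous and passes to the limit. Up to complex conjugation it gives
\[
\Big(\sum_j\big(1+i\tan(\theta_j-\theta)\big)\Big)^3=9\sum_j\big(1+i\tan(\theta_j-\theta)\big)^3 .
\]
Suppose that this holds for infinitely many $\theta$ modulo $\pi$. Both sides are rational in $e^{2i\theta}$, so it holds identically. Letting $\operatorname{Im}\theta\to+\infty$ gives $n=3$. Comparing the poles at $\theta=\theta_1+\pi/2$ shows that exactly three of the $a_j$ are parallel to $a_1$. This contradicts the hypothesis.

\medskip\noindent
\emph{Step 2: a limit solution.} We may now assume that $T_k\to T_0$. Then $\lambda_j\to0$, and \eqref{con} gives $R=0$. Moreover, $k(w_j,\lambda_j)$ tends to
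\[
(w_j^0,\lambda_j^0)=\frac{\big(\langle a_j,T_0\rangle,\,-\langle a_j,T_0^\perp\rangle\big)}{\langle a_j,E\rangle}.
\]
With $\kappa=-\Lambda_1/3$, the system \eqref{ode} is a homogeneous quadratic vector field. Since $R=0$, the relations \eqref{con} and \eqref{nor} and all their derivatives along this field are homogeneous polynomial relations. They therefore hold at $(w^0,\lambda^0)$. Consequently, the holomorphic solution of \eqref{ode} with this initial value satisfies \eqref{con}, \eqref{nor} and \eqref{cub}. In the rest of the proof we work with this solution.

Its initial value of $\kappa$ is not zero. Otherwise $T_0^\perp$ would be orthogonal to the real vector $\sum_j a_j/\langle a_j,E\rangle$, which is non-zero because its product with $E$ is $n$. Then $T_0$ would be real, and $\Lambda_2=0$ would force all the $a_j$ to be parallel to $T_0$.

Define $u$ and $v$ by $u'=1+\kappa v$, $v'=-\kappa u$, with initial values $\langle E,T_0\rangle$ and $\langle E,T_0^\perp\rangle$. The function $f_j=uw_j-v\lambda_j-1$ vanishes initially and satisfies $f_j'=-w_jf_j$. Hence
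\begin{equation}\label{conc}
uw_j=1+v\lambda_j .
\end{equation}
If $u\equiv0$, then $\lambda_j=-1/v=\kappa$, contradicting $\Lambda_1=-3\kappa$. So $u\not\equiv0$, and then $v\not\equiv0$.

\medskip\noindent
\emph{Step 3: $n=3$.} Where $uv\kappa\neq0$, put $X=\kappa v$, $Y=\kappa^2u^2$ and $L=2X-(n+3)/3$. Inserting \eqref{conc} in $-3\kappa'=\sum_j w_j(\kappa-\lambda_j)$ and in \eqref{cub}, we obtain
\[
u\kappa'=\kappa L,\qquad\Lambda_3=\kappa^3\Big(\frac{n-3}{X}-3\Big),\qquad u\sum_jw_j=n-3X .
\]
It follows that
\[
uX'=XL-Y,\qquad uY'=2Y(L+X+1),\qquad u^2\kappa''=\kappa\,(L^2+XL-L-2Y).
\]
Equation \eqref{nor} then reduces to
\[
(n-3)\Big(\frac{2L}{3}+\frac YX\Big)=0 .
\]
Suppose that $n\neq3$. Then $Y=-\frac23XL$, so $uX'=\frac53XL\neq0$. The logarithmic derivative of $Y=-\frac23XL$ gives $2(L+X+1)=\frac53L+\frac{10}3X$, that is, $4X-L=6$. This makes $X$ constant, a contradiction.
\end{proof}

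\subsection{The characterization of the cylinders}

\begin{Theorem}\label{thm:scal}
Let $M^m$, $m\geq2$, be a c-biharmonic hypersurface of $\R^{m+1}$ with constant scalar curvature. Then either $M$ has constant mean curvature, or $m\geq4$ and, up to a rigid motion, $M$ is an open part of some $\Cat_a\times\R^{m-4}$.
\end{Theorem}

\begin{proof}
Assume that $h$ is not constant. By the three lemmas, $R=0$ and $n=3$ along every integral curve of $e$ in the open set considered above. Then $\Lambda_1^2=3\Lambda_2$, which is the equality case of the Cauchy--Schwarz inequality. Hence $\lambda_1=\lambda_2=\lambda_3=-\kappa$.

Thus $\mathcal D=\ker A$ has rank $m-4$, the operator $W$ vanishes on $\mathcal D$, and $A=\kappa(2e\otimes e-\Pi)$, where $\Pi$ is the orthogonal projection onto $\mathcal D^\perp$. Let $Y$ be a section of $\mathcal D$. By the Codazzi equation $\mathcal D$ is totally geodesic, so $\nabla_Y\Pi=0$. Also $Y\kappa=0$ and $\nabla_Ye=0$. Hence $\nabla_YA=0$, and for every vector field $X$
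\[
A\nabla_XY=-(\nabla_XA)Y=-(\nabla_YA)X=0 .
\]
So $\mathcal D$ is parallel in $M$. As $A$ vanishes on $\mathcal D$, it is a constant subspace of $\R^{m+1}$. Therefore an open part of $M$ is a cylinder over a hypersurface of $\R^5$ with principal curvatures $\kappa,-\kappa,-\kappa,-\kappa$. We conclude by Remark \ref{rem:cyl}, Theorem \ref{thm:two} and Remark \ref{rem:analytic}.
\end{proof}

\begin{Bem}
In the first alternative, $h$, $|A|^2$ and $\tr A^3$ are all constant. For $m\leq3$ this makes $M$ isoparametric, and hence totally geodesic by \cite[Section 3.1]{BNO}. For $m\geq4$ we do not decide whether other such hypersurfaces exist.
\end{Bem}

\section{A further result on c-biharmonic stability}

A c-biharmonic map from a closed manifold is \emph{stable} if the second variation of $E_2^c$ is non-negative. As in Xin's theorem for harmonic maps \cite{Xin} and in \cite{BNO}, we test it with conformal vector fields of the domain. We let them act on the metric rather than on the map, which avoids the use of harmonicity.

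\begin{Theorem}\label{thm:xin}
If $m\geq5$, then every non-constant c-biharmonic map from $\s^m$ to a Riemannian manifold is unstable.
\end{Theorem}

\begin{proof}
Let $\phi$ be such a map. Let $u$ be one of the $m+1$ coordinate functions of $\s^m$, and let $\psi_t$ be the flow of $\nabla u$. Then $(\psi_t^{-1})^*g=e^{2\rho}g$, where
\[
\rho=-\log(\cosh t-u\sinh t)=tu-\frac{t^2}{2}(1-u^2)+O(t^3).
\]
The conformal-bienergy of $\phi\circ\psi_t$ equals that of $\phi$ for the metric $e^{2\rho}g$, which again has constant curvature one. Hence
\[
E_2^c(\phi\circ\psi_t)=\frac12\int_{\s^m}\Big(e^{(m-4)\rho}\big|\tau(\phi)+(m-2)d\phi(\nabla\rho)\big|^2+\frac23(m-1)(m-3)e^{(m-2)\rho}|d\phi|^2\Big)\ v_g .
\]
We differentiate twice at $t=0$ and sum over $u$. We have $\sum u^2=1$, $\sum u\nabla u=0$ and $\sum|d\phi(\nabla u)|^2=|d\phi|^2$. In particular, the second derivatives of $e^{k\rho}$ add up to $k(k-m)$, and the mixed terms cancel. This gives
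\[
\sum_u\frac{d^2}{dt^2}\Big|_{t=0}E_2^c(\phi\circ\psi_t)=-(m-4)\int_{\s^m}\Big(2|\tau(\phi)|^2+\frac{(m-2)(2m-3)}{3}|d\phi|^2\Big)\ v_g<0 .
\]
As $\phi$ is a critical point, each summand is the second variation in the direction $d\phi(\nabla u)$. At least one of them is negative.
\end{proof}

\begin{Bem}
The range $m\geq5$ is optimal, since the identity map of $\s^m$ is stable for $m\leq4$ \cite[Corollary 4.3]{BNO}.
\end{Bem}

\end{document}
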